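\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbf X}
\newcommand{\B}{\mathbf B}
\newcommand{\XX}{\mathfrak X}
\newcommand{\sss}{\mathfrak s}
\newcommand{\En}{\mathcal E}
\newcommand{\Ass}[1]{$\{\mathbf{#1}\}$}
\newcommand{\IFC}{$(\mathbf{IFC})$}
\newcommand{\IFCe}{$(\mathbf{IFC}_2)$}
\newcommand{\fl}{\lfloor t\rfloor}

\begin{document}
\title{The IFC condition for infinite-dimensional stochastic differential
equations with Borel drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{MSC 2020:} Primary 60K35, 60H10; Secondary 60H50, 82C22

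\noindent\textbf{Keywords:} interacting Brownian motions, IFC condition,
strong solutions, finite energy

\begin{abstract}
The IFC condition is a central hypothesis in the Osada--Tanemura theory of
strong solutions for infinitely many interacting Brownian particles. Kawamoto,
Osada and Tanemura derived it for a constant diffusion coefficient and a locally
Lipschitz drift. We remove the Lipschitz assumption. The interaction with nearby
particles may be any Borel function that is square integrable along the
solution, and the interaction with distant particles may be Borel and summable.
Uniqueness then holds among solutions of finite energy, and among all solutions
if the drift is locally bounded. As a special case, every weak solution of
$dX=dB+b(t,X)dt$ in $\R^n$ with $b$ Borel and $\int_0^T|b(t,X_t)|^2dt<\infty$ is
strong, and pathwise uniqueness holds in this class. For infinite systems some
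locality is necessary: the IFC condition can fail for a bounded H\"older drift.
In the Lipschitz case we also allow non-constant diffusion coefficients, as the
three authors expected.
\end{abstract}

\section{Introduction}\label{s:1}

We study systems of identical Brownian particles in $\R^d$ whose positions
$\X=(X^i)_{i\in\N}$ obey the infinite-dimensional stochastic differential
equation (ISDE)
\begin{equation}\label{ISDE}
dX^i_t=\sigma(X^i_t,\XX^{i\diamond}_t)\,dB^i_t+b(X^i_t,\XX^{i\diamond}_t)\,dt,
\qquad \XX^{i\diamond}_t=\sum_{j\ne i}\delta_{X^j_t}\qquad(i\in\N).
\end{equation}
The model case is $\sigma=I$ and
$b(x,\sum_j\delta_{s_j})=-\frac\beta2\sum_j\nabla\Psi(x-s_j)$ for a pair
potential $\Psi$.

Osada and Tanemura \cite{OT} pass from a weak solution $(\X,\B)$ of \eqref{ISDE}
to a unique strong solution in two steps. First, for each $m$, the paths
$\X^{m*}=(X^j)_{j>m}$ are regarded as a given environment, and the
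finite-dimensional SDE for the first $m$ particles is required to have a unique
strong solution. This is the IFC condition. Second, the dependence on the
environment is removed by letting $m\to\infty$ and using tail triviality.

Kawamoto, Osada and Tanemura \cite[Theorem 3.2]{KOT} proved the IFC condition
when $\sigma$ is constant and $b$ is locally Lipschitz in the tagged particles,
with a Lipschitz constant that is integrable along the solution. They suggested
in \cite[Remark 3.1]{KOT} that non-constant $\sigma$ should also be admissible.
The theory has since been extended to Coulomb systems \cite{OO}, whose
interaction is again smooth away from collisions. By another method, Pilipenko
and Tantsiura \cite{PT} solved a countable system with a bounded measurable
interaction of finite range.

The purpose of this paper is to show that the IFC condition needs no regularity
of the interaction. Call $\int_0^T|b(X^i_t,\XX_t^{i\diamond})|^2dt$ the
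\emph{energy} of the $i$th particle. Theorem~\ref{t:main} treats weak solutions
of finite energy whose drift is the sum of three parts: an arbitrary Borel
function of finitely many particles, a summable series of bounded Borel
functions, and a log-Lipschitz remainder. It covers every Borel interaction of
finite range, provided that only finitely many particles visit a bounded set in
finite time (Theorem~\ref{t:pair}). In equilibrium it covers Borel pair forces
with an integrable tail (Theorem~\ref{t:sym}). One may ask whether finite energy
alone implies the IFC condition. The answer is yes for finite systems
(Corollary~\ref{c:finite}) and no for infinite ones (Theorem~\ref{t:counter}).
Theorem~\ref{t:lip} settles the question on non-constant $\sigma$.

The statement for finite systems appears to be new as well. After Zvonkin
\cite{Zv} and Veretennikov \cite{Ve}, strong solutions of $dX=dB+b(t,X)dt$ were
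obtained for subcritical $L^q_tL^p_x$ drifts \cite{KR} and Kato classes
\cite{YZ}, for critical drifts \cite{RZ}, and for drifts with a small form bound
\cite{KM,LZ}. These results place $b$ in a function space. They also give
existence, and some give flows or allow multiplicative noise, which we do not.
Corollary~\ref{c:finite} instead assumes nothing about $b$ except that a given
weak solution has finite energy. This assumption cannot be dropped. Luo and Zhao
\cite{LZ} found an equation with no strong solution whose weak solution
satisfies $E|b(t,X_t)|^2=c/t$.

We now explain the method. The main difficulty is that the environment is
correlated with the noise of the tagged particles, so we cannot condition on it
and apply a finite-dimensional theorem. We linearize instead, as in
\cite{Le,BLM}. The difference $D$ of two solutions satisfies $dD=dA\,D$, where
$A$ is a time integral of $\nabla b$. By time reversal \cite{LyZ,FPS}, $A$ is
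essentially a sum of a forward and a backward martingale whose brackets are
energies. Shaposhnikov \cite{Sh} used this representation for bounded drifts.
Such an $A$ need not be known to have finite $p$-variation for any $p\le2$, so
the Young theory of \cite{Le,BLM} is not available. By Taylor's theorem
\cite{Ta}, however, it has finite $\psi$-variation for
$\psi(x)\approx x^2/\log\log(1/x)$. We show that this is enough. Measured by a
suitable clock, $|D|$ needs time $c/(N\log N)$ to grow from $2^{-N-1}$ to
$2^{-N}$, and $\sum_N1/(N\log N)$ diverges. The dyadic scheme with a logarithmic
loss goes back to Davie \cite{Da}. For a related lemma on scalar Young
equations, see \cite[Proposition 3.8]{BLMy}. Our localization of the drift is
modelled on the theory of smooth measures \cite{AM}, and the use of Euler schemes
to obtain strong solutions on \cite{GK}.

We do not construct weak solutions. We also leave open the case of a Borel drift
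with non-constant $\sigma$, and whether locality can be dropped for reversible
solutions.

Section~\ref{s:2} fixes the notation. Section~\ref{s:3} states the main theorems
and Section~\ref{s:4} proves them. Sections~\ref{s:5} and \ref{s:6} verify the
hypotheses in the non-symmetric and the symmetric case. Section~\ref{s:7}
contains examples and counterexamples.

\section{Preliminaries}\label{s:2}

\subsection{Weak solutions and energy}

Let $\mathfrak S$ be the space of locally finite configurations on $\R^d$. The
coefficients $\sigma$ and $b$ are Borel functions on a Borel subset of
$\R^d\times\mathfrak S$. A \emph{weak solution} of \eqref{ISDE} lives on a space
$(\Omega,\mathcal F,P,\{\mathcal F_t\})$ with the usual conditions. It consists
of independent $\{\mathcal F_t\}$-Brownian motions $B^i$ and continuous adapted
processes $X^i$ along which the coefficients are defined, $|\sigma|^2+|b|$ is
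a.s.\ locally integrable in time, and \eqref{ISDE} holds.

The IFC condition is a statement about $P_{\mathbf s}=P(\,\cdot\,|\X_0=\mathbf s)$
for almost every $\mathbf s$. Except in Section~\ref{s:6}, we therefore assume
that $\X_0=\mathbf s=(s_i)$ is deterministic. For a finite set $J\subset\N$ put
\[
\X^J=(X^j)_{j\in J},\qquad
\En_T(J)=\sum_{j\in J}\int_0^T|b(X^j_t,\XX^{j\diamond}_t)|^2dt .
\]
We write $\X^m,\B^m,\mathbf s^m$ for the first $m$ components. Matrices carry
the Hilbert--Schmidt norm.

\subsection{The finite-dimensional equations}

For $y=(y_1,\dots,y_m)\in\R^{dm}$ define the random field
\[
b^m(t,y)=\Big(b\Big(y_i,\sum_{k\le m,\,k\ne i}\delta_{y_k}
+\sum_{j>m}\delta_{X^j_t}\Big)\Big)_{i=1}^m ,
\]
and define the block diagonal matrix $\sigma^m(t,y)$ in the same way. Consider
\begin{equation}\label{SDE}
Y_t=\mathbf s^m+\int_0^t\sigma^m(u,Y_u)\,d\B^m_u+\int_0^tb^m(u,Y_u)\,du .
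\end{equation}
A \emph{solution} is a continuous $\{\mathcal F_t\}$-adapted process for which
the integrals exist and \eqref{SDE} holds. One solution is $\X^m$.

Let $\mathcal G^m_t$ be generated by $(\B^m_u,\X^{m*}_u)_{u\le t}$ and the null
sets. We call $\X^m$ \emph{strong} if it is $\{\mathcal G^m_t\}$-adapted. By the
Doob--Dynkin lemma, this means that $\X^m$ is a non-anticipating function of
$(\B^m,\X^{m*})$ up to null sets. The first condition below is that of
\cite[Section 2.4]{KOT}. The second is its finite-energy version.

\smallskip\noindent\IFC\ For each $m$, $\X^m$ is strong, and every solution of
\eqref{SDE} equals $\X^m$ a.s.

\smallskip\noindent\IFCe\ For each $m$, $\X^m$ is strong, and every solution $Y$
of \eqref{SDE} a.s.\ equals $\X^m$ on each interval $[0,t]$ with
$\int_0^t|b^m(u,Y_u)|^2du<\infty$.

\subsection{The $\psi$-variation of Brownian motion}

Put
\[
\ell(x)=\log\log(e^e+1/x),\qquad \psi(x)=\int_0^x\frac{t\,dt}{\ell(t)},\qquad
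\varphi(x)=x\log(e+1/x),
\]
with $\varphi(0)=0$. The function $\varphi$ is increasing and subadditive. The
function $\psi$ is convex and comparable to $x^2/\ell(x)$. Considering $x\ge h$
and $x<h$ separately, we see that
\begin{equation}\label{inv}
\psi(x)\le h\le1\quad\Longrightarrow\quad x\le C\sqrt{h\,\ell(h)} .
\end{equation}
For a path $A$ on an interval $I$, write $A_{s,t}=A_t-A_s$ and
\[
V(A;I)=\sup\sum_i\psi(|A_{t_i,t_{i+1}}|),\qquad
\|A\|_{\psi,I}=\inf\{\lambda>0;\ V(A/\lambda;I)\le1\},
\]
where the supremum runs over partitions of $I$. Then $\|\cdot\|_{\psi,I}$ is a
lower semicontinuous seminorm, invariant under monotone reparametrization.
Taylor \cite{Ta} proved that $V(\beta;[0,1])<\infty$ a.s.\ for a linear Brownian
motion $\beta$. By Fernique's theorem \cite{Fe}, an a.s.\ finite measurable
seminorm of a Gaussian vector has a Gaussian tail. With Brownian scaling, this
gives $c,C>0$ such that
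\begin{equation}\label{Taylor}
E\exp\big(c\,\|\beta\|^2_{\psi,[0,L]}/L\big)\le C\qquad\text{for all }L>0 .
\end{equation}

\section{Main theorems (Theorems \ref{t:main} and \ref{t:lip}): IFC without
regularity}\label{s:3}

Let $(\X,\B)$ be a weak solution of \eqref{ISDE}. Our assumptions are finite
energy and a form of locality.

\smallskip\noindent\Ass{E} $\En_T(\{j\})<\infty$ a.s.\ for all $j,T\in\N$.

\smallskip\noindent\Ass{L} For all $m,T\in\N$ and $\eta\in(0,1)$ there are an
event $\Omega_0$ with $P(\Omega_0)\ge1-\eta$, a number $\rho>0$, finite sets
$J_l\subset\{m+1,m+2,\dots\}$ ($l\ge0$), $\R^{dm}$-valued Borel functions $f_l$
and $g$, and a measurable process $K\ge0$, such that the following hold on
$\Omega_0$.
\begin{itemize}
\item[(i)] For a.e.\ $t\le T$ and all $y$ with $|y-\X^m_t|\le\rho$ at which
$b^m(t,y)$ is defined,
\[
b^m(t,y)=\sum_{l\ge0}f_l(t,y,\X^{J_l}_t)+g(t,y,\X^{m*}_t).
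\]
\item[(ii)] $\int_0^T|f_0(t,\X^m_t,\X^{J_0}_t)|^2dt<\infty$.
\item[(iii)] $\sum_{l\ge1}\|f_l\|_\infty(1+\En_T(J_l))^{1/2}<\infty$.
\item[(iv)] $\int_0^TK_t^2dt<\infty$ and, for a.e.\ $t\le T$ and all $y$ with
$|y-\X^m_t|\le\rho$,
\[
|g(t,y,\X^{m*}_t)-g(t,\X^m_t,\X^{m*}_t)|\le K_t\,\varphi(|y-\X^m_t|).
\]
\end{itemize}
No continuity of the $f_l$ is required. To obtain uniqueness among all solutions
we add local boundedness.

\smallskip\noindent\Ass{LB} Almost surely, for all $m,T\in\N$ there are $\rho>0$
and $K\in L^2(0,T)$ such that $|b^m(t,y)|\le K_t$ for a.e.\ $t\le T$ and all $y$
with $|y-\X^m_t|\le\rho$ at which $b^m(t,y)$ is defined.

\begin{theorem}\label{t:main}
Let $\sigma$ be a constant invertible matrix, and assume \Ass{E} and \Ass{L}.
Then \IFCe\ holds. If \Ass{LB} also holds, then \IFC\ holds.
\end{theorem}

The proof does not use the symmetry or the time homogeneity of \eqref{ISDE}. It
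applies word for word to any finite or countable system
$dX^i=\sigma\,dB^i+b^i(t,\X)dt$ with Borel $b^i$. With one particle,
$J_0=\emptyset$ and $f_0=b$, we obtain the following.

\begin{corollary}\label{c:finite}
Let $b:[0,\infty)\times\R^n\to\R^n$ be any Borel function and let $x\in\R^n$.
Let $(X,B)$ be a weak solution of
\[
X_t=x+B_t+\int_0^tb(u,X_u)\,du\quad\text{with}\quad
\int_0^T|b(u,X_u)|^2du<\infty\ \text{ a.s.\ for all }T .
\]
Then $X$ is adapted to the completed filtration of $B$. Any two such solutions
on the same filtered space with the same $B$ are indistinguishable.
\end{corollary}

Our second theorem allows any $\sigma$, possibly degenerate, under a Lipschitz
condition along the solution.

\smallskip\noindent\Ass{Lip} For all $m,T\in\N$ and $\eta>0$ there are $\rho>0$,
a stopping time $\tau\le T$ with $P(\tau<T)\le\eta$, and a progressive process
$K\ge0$ with $\int_0^\tau K_tdt<\infty$ a.s., such that the following holds a.s.
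For a.e.\ $t<\tau$ and all $y$ with $|y-\X^m_t|\le\rho$, the coefficients are
defined at $(t,y)$ and
\[
|b^m(t,y)-b^m(t,\X^m_t)|\le K_t|y-\X^m_t|,\qquad
|\sigma^m(t,y)-\sigma^m(t,\X^m_t)|^2\le K_t|y-\X^m_t|^2 .
\]

\begin{theorem}\label{t:lip}
\Ass{Lip} implies \IFC.
\end{theorem}

\begin{remark}
We compare \Ass{Lip} with the assumptions of \cite[Section 3]{KOT}, using the
notation of that paper and taking $\R^d$ as the state space. Assume \Ass{B1} and
\Ass{B2}. Let $\tau$ be the minimum of $T$ and the exit time from the tame set
of index $(p,q,r)$, and let $\rho=2^{-p-2}$. Before $\tau$, the ball of radius
$\rho$ about $\X^m_t$ lies in one component of the tame set of index
$\mathrm n=(p+1,q,r+1)$. Let $\widetilde F$ be the Lipschitz constant
$\widetilde F_{\mathrm n,T}$ of \Ass{B2}, evaluated along the solution. Under
\Ass{B3}, \Ass{Lip} holds with $K=\widetilde F$. Under the bound on
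$\widetilde F_{\mathrm n,T}$ in \Ass{B4}, it holds with
$K=\widetilde F+\widetilde F^2$. Thus Theorem~\ref{t:lip} gives both
\cite[Theorem 3.2]{KOT} and the extension proposed in \cite[Remark 3.1]{KOT}.
\end{remark}

\section{Proofs of Theorem \ref{t:main} and Theorem \ref{t:lip}}\label{s:4}

\subsection{A linear equation driven by a path of finite $\psi$-variation}

\begin{lemma}\label{l:det}
For all $M\ge1$ and $\zeta>0$ there is $\delta>0$ with the following property.
Let $D:[0,\tau]\to\R^p$ and $A:[0,\tau]\to\R^{p\times p}$ be absolutely
continuous with $D_0=0$, and let $a,r\ge0$ be measurable. Assume
\[
|\dot D-\dot AD|\le a\,\varphi(|D|)+r\ \text{ a.e.},\qquad
\|A\|_{\psi,[0,\tau]}+\int_0^\tau(|\dot D|+a)\,dt\le M,\qquad
\int_0^\tau r\,dt\le\delta .
\]
Then $\sup_{[0,\tau]}|D|\le\zeta$.
\end{lemma}

\begin{proof}
We may assume $\tau>0$. Constants depend only on $M$. Define the clock
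\[
w(t)=\frac t\tau+V(A/M;[0,t])+\frac1M\int_0^t(|\dot D|+a)\,du
+\frac1\delta\int_0^tr\,du .
\]
It is strictly increasing and $w(\tau)\le4$. It is continuous, because $A$ is
absolutely continuous and $\psi$ is locally Lipschitz. Call $[s,t]$ an
\emph{$n$-interval} if $w(t)-w(s)\le2^{-n}$, where $n\ge0$. Since $V$ is
superadditive, \eqref{inv} shows that on an $n$-interval
\begin{equation}\label{nint}
|A_{s,t}|\le\alpha_n:=C\sqrt{2^{-n}\log(n+2)},\qquad
\int_s^t(|\dot D|+a)\le M2^{-n},\qquad\int_s^tr\le\delta2^{-n}.
\end{equation}

Let $t_N$ be the first time at which $|D|=2^{-N}$. Fix $N\ge2$ such that $t_N$
exists and $\lambda:=2^{-N}\ge\delta$. On $[0,t_N]$ we have $|D|\le\lambda$ and
$\varphi(|D|)\le C\lambda N$. Put
\[
R_{s,t}=\int_s^t\dot A_uD_{s,u}\,du=\int_s^tA_{u,t}\dot D_u\,du ,
\]
and let $R_n$ be $2^n$ times the supremum of $|R_{s,t}|$ over $n$-intervals in
$[0,t_N]$. The second expression and \eqref{nint} give $R_n\le M\alpha_n$. Hence
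\begin{equation}\label{base}
R_n\le C\lambda\qquad\text{for }n\ge3N .
\end{equation}
Integrating the differential inequality over an $n$-interval in $[0,t_N]$, we get
\begin{equation}\label{incr}
|D_{s,t}|\le\alpha_n\lambda+2^{-n}(R_n+C\lambda N).
\end{equation}
An $n$-interval $[s,t]$ splits into two $(n+1)$-intervals at some point $u$, and
\[
R_{s,t}=R_{s,u}+R_{u,t}+A_{u,t}D_{s,u}.
\]
We estimate the last term by \eqref{nint} and \eqref{incr} and obtain
\[
R_n\le(1+\alpha_{n+1})R_{n+1}+C\lambda\{\log(n+3)+N\alpha_{n+1}\}.
\]
Since $\sum_n\alpha_n<\infty$, downward iteration from \eqref{base} gives
$R_n\le C\lambda N\log N$ for all $n$. Thus \eqref{incr} becomes
\[
|D_{s,t}|\le\lambda\,(\alpha_n+C_12^{-n}N\log N).
\]

Take the least $n$ with $C_12^{-n}N\log N\le1/4$. If $N\ge N_0(M)$, then
$\alpha_n<1/4$, so $|D_{s,t}|<\lambda/2$ on every $n$-interval in $[0,t_N]$.
Therefore $[t_{N+1},t_N]$ is not an $n$-interval, which means that
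\[
w(t_N)-w(t_{N+1})\ge\frac c{N\log N}.
\]
Choose $N_1\ge N_0$ with $2^{-N_1}\le\zeta$. If $\sup|D|>\zeta$, then summing
over $N_1\le N\le\log_2(1/\delta)$ gives $c\sum1/(N\log N)\le4$. This is false
for small $\delta$.
\end{proof}

\subsection{Estimates for Brownian functionals}

Fix $T>0$. Let $f:[0,T]\times\R^{p+q}\to\R^p$ be Borel, and extend it by zero to
other times. With $\beta$ a standard Brownian motion in $\R^{p+q}$, put
\[
\kappa(f)=\sup_{t\in\R,\ w\in\R^{p+q}}E\int_0^\infty|f(t+u,w+\beta_u)|^2du .
\]
We call $f$ \emph{smooth} if it and all its derivatives are bounded and
continuous on $[0,T]\times\R^{p+q}$. For smooth $f$ and a path $w=(y,z)$ in
$\R^p\times\R^q$, set
\begin{align*}
A_t(f,w)&=\int_0^t\Big\{\nabla_yf(u,w_u)-f(u,w_u)\otimes\frac{y_u-y_0}u\Big\}du,\\
H(f,w)&=\|A(f,w)\|_{\psi,[0,T]}+\Big(\int_0^T|f(u,w_u)|^2du\Big)^{1/2}.
\end{align*}
The integral defining $A$ converges absolutely for almost every Brownian path
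and all its Cameron--Martin shifts. For paths where it does not, put $H=\infty$.

\begin{lemma}\label{l:rev}
Let $W$ be a Brownian motion in $\R^{p+q}$ with a deterministic starting point,
and let $f\ne0$ be smooth. There are $c,C>0$, depending only on $p$ and $T$,
such that
\[
E\,H(f,W)^2\le C\kappa(f),\qquad
E\exp\big(c\,H(f,W)^2/\|f\|_\infty^2\big)\le C .
\]
\end{lemma}

\begin{proof}
Let $\hat W_u=W_{T-u}$. Then
$\hat\beta_u=\hat W_u-\hat W_0+\int_0^u(\hat W_v-W_0)(T-v)^{-1}dv$ is a Brownian
motion in the filtration of $\hat W$. For $i,k\le p$, the covariation of
$f_i(\cdot,W)$ and $W^k$ is $\int_0^t\partial_kf_i(u,W_u)du$. It is also the
limit of the right-endpoint Riemann sums of $\int_0^tf_i\,dW^k$ minus the
left-endpoint sums. The right-endpoint sums converge to
$-\int_{T-t}^Tf_i(T-u,\hat W_u)d\hat W^k_u$. Hence
\[
A^{ik}_t(f,W)=-\int_0^tf_i(u,W_u)\,dW^k_u
-\int_{T-t}^Tf_i(T-u,\hat W_u)\,d\hat\beta^k_u .
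\]
So $\|A(f,W)\|_{\psi,[0,T]}$ is at most the sum of $\|\mathcal M\|_{\psi,[0,T]}$
over $2p^2$ continuous martingales $\mathcal M$. Each has
$\langle\mathcal M\rangle_T\le Q:=\int_0^T|f(u,W_u)|^2du$. Writing $\mathcal M$
as a time change of a linear Brownian motion $\beta$, we have
$\|\mathcal M\|_{\psi,[0,T]}\le\|\beta\|_{\psi,[0,Q]}$.

Since $Q\le T\|f\|_\infty^2$, the second estimate follows from \eqref{Taylor}
and H\"older's inequality. For the first, we may assume $\kappa(f)=1$ by
homogeneity. The Markov property gives $EQ^4\le4!$. By \eqref{Taylor} and the
Schwarz inequality,
\[
E\|\beta\|^2_{\psi,[0,Q]}\le C+C\sum_{j\ge1}2^jP(Q>2^{j-1})^{1/2}\le C .\qedhere
\]
\end{proof}

In the next two lemmas, $Z_t=Z_0+B_t+\int_0^tv_udu$. Here $Z_0$ is
deterministic, $B$ is an $\{\mathcal F_t\}$-Brownian motion, and $v$ is
progressive with $\En=\int_0^T|v_u|^2du<\infty$ a.s.

\begin{lemma}\label{l:gir}
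For every Borel functional $G\ge0$ on paths,
\[
E[G(Z)e^{-\En/2}]\le(E[G(Z_0+B)^2])^{1/2}.
\]
In particular, the law of $Z$ is absolutely continuous with respect to that of
$Z_0+B$.
\end{lemma}

\begin{proof}
Suppose first that $\En$ is bounded, and put
$e_\pm=\exp(\pm\int_0^Tv\,dB-\En/2)$. Girsanov's theorem gives
$E[G(Z)^2e_-]=E[G(Z_0+B)^2]$ and $Ee_+=1$. Since $e^{-\En/2}=(e_+e_-)^{1/2}$,
the Schwarz inequality applies. In general, switch $v$ off when its energy
reaches $L$. This does not change $Z$ on $\{\En<L\}$. Then let $L\to\infty$.
\end{proof}

\begin{lemma}\label{l:loc}
For every Borel $f$ there are increasing Borel sets
$\Gamma_k\subset[0,T]\times\R^{p+q}$ with $\kappa(f1_{\Gamma_k})\le k$ and the
following property. For each $Z$ as above, almost surely on
$\{\int_0^T|f(t,Z_t)|^2dt<\infty\}$, there is $k$ such that
$(t,Z_t)\in\Gamma_k$ for a.e.\ $t\le T$.
\end{lemma}

\begin{proof}
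Let $U=|f|^2$, and put
\[
\chi(t,w)=E\exp\Big(-\int_t^TU(u,w+\beta_{u-t})du\Big),\qquad
\Gamma_k=\{\chi\ge1/k\}.
\]
For a Brownian motion $W$ started from any point at time $t$, the Markov
property gives
\[
E\int_t^T(U\chi)(u,W_u)\,du
=E\int_t^TU(u,W_u)\,e^{-\int_u^TU(v,W_v)dv}\,du\le1 .
\]
Hence $\kappa(f1_{\Gamma_k})\le k$.

By Lemma~\ref{l:gir}, it suffices to prove the last assertion for $W=Z_0+B$. Let
$\mathcal M$ be the continuous martingale in the filtration of $W$ with terminal
value $\exp(-\int_0^TU(u,W_u)du)$. By the Markov property and Fubini's theorem,
a.s.\ we have $\chi(t,W_t)\ge\mathcal M_t$ for a.e.\ $t$. A non-negative
martingale stays at zero once it gets there. So $\min_{t\le T}\mathcal M_t>0$
a.s.\ on $\{\mathcal M_T>0\}$.
\end{proof}

\subsection{Comparison with approximate solutions}\label{s:43}

Replacing each $X^i$ by $\sigma^{-1}X^i$, we may assume $\sigma=I$. Fix $m$, $T$
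and the data of \Ass{L}. These data also serve for every smaller horizon, so $T$
need not be an integer here. Write $x_t=\X^m_t$,
$g(t,y)=g(t,y,\X^{m*}_t)$ and $\varepsilon_l=\|f_l\|_\infty$ for $l\ge1$. By
(iii), $\sum_l\varepsilon_l<\infty$.

Fix $k,L\in\N$, and let $\Gamma_k$ be the set given by Lemma~\ref{l:loc} for
$f_0$. Put $\bar f_0=f_01_{\Gamma_k}$ and $\bar f_l=f_l$ for $l\ge1$. Truncation
and space-time mollification increase neither $\kappa$ nor the supremum norm.
For $\kappa$, this follows from Jensen's inequality and translation invariance.
So there are smooth $f^n_l$ with $\kappa(f_0^n)\le k$ and
$\|f^n_l\|_\infty\le\varepsilon_l$ ($l\ge1$) such that, for each $l\ge0$,
\[
\lim_{n\to\infty}E\int_0^T|f^n_l-\bar f_l|^2(t,W_t)\,dt=0
\]
for a Brownian motion $W$ started at $(x_0,\X_0^{J_l})$. Put
\[
F(t,y)=\sum_{l\ge0}\bar f_l(t,y,\X^{J_l}_t),\qquad
F^n(t,y)=\sum_{l\le n}f^n_l(t,y,\X^{J_l}_t).
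\]
Each $F^n$ is Lipschitz in $y$ with a deterministic constant $\Lambda_n$.

Let $\mathcal Y_L$ be the class of processes $Y_t=x_0+\B^m_t+\int_0^tv_udu$ with
$v$ progressive and $\int_0^T|v|^2du\le L$. Then
\begin{equation}\label{conv}
\|(F^n-F)(\cdot,Y)\|_{L^2(0,T)}\to0\ \text{ in probability, for $Y=x$ and
uniformly in $Y\in\mathcal Y_L$.}
\end{equation}
Indeed, for fixed $l$ we apply Lemma~\ref{l:gir} to $Z=(Y,\X^{J_l})$ and
$G(w)=1\wedge\|(f^n_l-\bar f_l)(\cdot,w)\|_{L^2(0,T)}$, using \Ass{E}. The terms
with $l>l_0$ contribute at most $2\sqrt T\sum_{l>l_0}\varepsilon_l$.

\begin{lemma}\label{l:comp}
Let $Y^n\in\mathcal Y_L$ and $D^n=Y^n-x$. Let $\tau_n\le T$ be random times and
let $\Omega_1\subset\Omega_0$ be an event. Suppose that on $\Omega_1$, for
a.e.\ $t<\tau_n$,
\[
|\dot D^n_t-F^n(t,Y^n_t)+F^n(t,x_t)|\le K_t\varphi(|D^n_t|)+r^n_t ,
\]
where $1_{\Omega_1}\int_0^{\tau_n}r^n_tdt\to0$ in probability. Then
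$1_{\Omega_1}\sup_{t\le\tau_n}|D^n_t|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\En=L+\En_T(\{1,\dots,m\})$. For $\theta\in[0,1]$ put
$Z^\theta_l=(x+\theta D^n,\X^{J_l})$ and $H^\theta_l=H(f^n_l,Z^\theta_l)$. The
process $Z^\theta_l$ is a Brownian motion plus an adapted drift of energy at
most $\En_l:=\En+\En_T(J_l)$. We discard the terms with $\varepsilon_l=0$.
Lemmas~\ref{l:rev} and \ref{l:gir} give, uniformly in $n$, $\theta$ and $l\ge1$,
\[
E[H^\theta_0e^{-\En_0/2}]\le C\sqrt k,\qquad
E\exp\Big(\frac{c\,(H^\theta_l)^2}{2\varepsilon_l^2}-\frac{\En_l}2\Big)\le C .
\]
The second bound shows that
$E[(H^\theta_l/\varepsilon_l-(\En_l/c)^{1/2})^+]\le C$. Moreover,
$\sum_{l\ge1}\varepsilon_l\En_l^{1/2}<\infty$ on $\Omega_0$ by (iii). Therefore
the variables
\[
S_n=\sum_{l\le n}\int_0^1H^\theta_l\,d\theta
\]
are bounded in probability on $\Omega_0$.

Put
\[
A^n_t=\sum_{l\le n}\int_0^1A_t(f^n_l,Z^\theta_l)\,d\theta,\qquad
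q^n_t=\sum_{l\le n}\int_0^1|f^n_l(t,Z^\theta_{l,t})|\,d\theta .
\]
By Minkowski's inequality, $\|A^n\|_{\psi,[0,T]}\le S_n$ and
$\|q^n\|_{L^2(0,T)}\le S_n$. Next put
\[
\gamma_t=\frac{|\B^m_t|+\sqrt{\En t}}{t\log(e+1/t)} .
\]
Then $\gamma\in L^2(0,T)$ a.s., because
$\int_0^Tt^{-1}\log^{-2}(e+1/t)\,dt<\infty$. Since
$|x_t+\theta D^n_t-x_0|\le|\B^m_t|+\sqrt{\En t}$, the fundamental theorem of
calculus in $\theta$ yields
\[
|F^n(t,Y^n_t)-F^n(t,x_t)-\dot A^n_tD^n_t|
\le q^n_t\gamma_t\log(e+1/t)\,|D^n_t| .
\]
We have $\int_0^T|\dot D^n|^2dt\le2\En$, so $|D^n_t|^2\le2\En t$. Consequently
\[
\log(e+1/t)\,|D^n_t|\le\{2+\log(1+2\En)\}\,\varphi(|D^n_t|).
\]

Thus, on $\Omega_1$, the differential inequality of Lemma~\ref{l:det} holds on
$[0,\tau_n]$ with
\[
a^n=K+\{2+\log(1+2\En)\}\,q^n\gamma .
\]
The quantities $\|A^n\|_{\psi,[0,T]}+\int_0^T(|\dot D^n|+a^n)dt$ are bounded in
probability on $\Omega_1$. Applying Lemma~\ref{l:det} path by path completes the
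proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $\Pi_n$ be the nearest-point projection onto the closed ball of radius $n$.
It is $1$-Lipschitz. For a mesh $h_n$, write $\fl$ for the last multiple of
$h_n$ not exceeding $t$. By \Ass{E}, (i), (ii) and (iii), we have
$g(\cdot,x)\in L^2(0,T)$ on $\Omega_0$.

\medskip\noindent\emph{Step 1: $\X^m$ is strong.}
By Lemma~\ref{l:loc}, we can choose $k$ and $L$ so that
\[
\Omega_1=\Omega_0\cap\{(t,x_t,\X_t^{J_0})\in\Gamma_k\text{ for a.e. }t\le T\}
\cap\{\En_T(\{1,\dots,m\})<L-1\}
\]
has probability at least $1-2\eta$. On $\Omega_1$ we have
$b^m(t,x_t)=F(t,x_t)+g(t,x_t)$ for a.e.\ $t$. Define an Euler scheme recursively
by
\[
U^n_t=F^n(t,Y^n_{\fl})+\Pi_ng(t,Y^n_{\fl}),\qquad
Y^n_t=x_0+\B^m_t+\int_0^tU^n_u\,1\Big\{\int_0^u|U^n_v|^2dv<L\Big\}\,du .
\]
Then $Y^n\in\mathcal Y_L$, and $Y^n$ is $\{\mathcal G^m_t\}$-adapted. Moreover,
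\[
|Y^n_t-Y^n_{\fl}|\le\Delta_n:=\sup_{u\le T}|\B^m_u-\B^m_{\lfloor u\rfloor}|
+\sqrt{Lh_n}.
\]
Choose $h_n$ so small that $(1+\Lambda_n)\Delta_n\to0$ in probability. Let
$D^n=Y^n-x$. Let $\tau_n$ be the first time at which $t=T$, or
$\int_0^t|U^n|^2du=L$, or $|D^n_t|+\Delta_n\ge\rho$.

On $\Omega_1$, for a.e.\ $t<\tau_n$, (iv) gives
\begin{equation}\label{gerr}
|\Pi_ng(t,Y^n_{\fl})-g(t,x_t)|\le K_t\varphi(|D^n_t|)+K_t\varphi(\Delta_n)
+|g(t,x_t)|1_{\{|g(t,x_t)|>n\}}.
\end{equation}
Hence Lemma~\ref{l:comp} applies with
\[
r^n_t=\Lambda_n\Delta_n+K_t\varphi(\Delta_n)
+|g(t,x_t)|1_{\{|g(t,x_t)|>n\}}+|F^n-F|(t,x_t).
\]
We conclude that $\sup_{t\le\tau_n}|D^n_t|\to0$ in probability on $\Omega_1$.

It remains to show that the scheme is not stopped early. In the norm of
$L^2(0,\tau_n)$, for every $j$,
\[
\|F^n(\cdot,Y^n)-F(\cdot,x)\|\le\|(F^n-F^j)(\cdot,Y^n)\|
+\Lambda_j\sqrt T\sup_{t\le\tau_n}|D^n_t|+\|(F^j-F)(\cdot,x)\| .
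\]
Let $n\to\infty$ and then $j\to\infty$, using \eqref{conv}. Together with
\eqref{gerr}, this shows that $\|U^n-b^m(\cdot,x)\|_{L^2(0,\tau_n)}\to0$ in
probability on $\Omega_1$. On that event $\int_0^T|b^m(t,x_t)|^2dt<L-1$.
Therefore $P(\Omega_1\cap\{\tau_n<T\})\to0$, and $Y^n\to x$ uniformly on $[0,T]$
in probability on $\Omega_1$.

Since $\eta$ is arbitrary, $\X^m_t$ is a limit in probability of
$\mathcal G^m_t$-measurable variables. Thus $\X^m$ is strong.

\medskip\noindent\emph{Step 2: uniqueness.}
Let $Y$ be a solution of \eqref{SDE}. For rational $T'\le T$ put
\[
\Omega(T')=\Omega_0\cap\Big\{\int_0^{T'}|b^m(t,Y_t)|^2dt<\infty,\
\sup_{t\le T'}|Y_t-x_t|\le\rho\Big\}.
\]
We claim that $Y=x$ on $[0,T']$ a.s.\ on $\Omega(T')$. We use
Subsection~\ref{s:43} with horizon $T'$.

Let $\bar Y\in\mathcal Y_L$ be obtained by multiplying the drift of $Y$ by
$1\{\int_0^t|b^m(u,Y_u)|^2du<L\}$. Let $\Omega_1$ be the part of $\Omega(T')$ on
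which $\int_0^{T'}|b^m(t,Y_t)|^2dt<L$ and both $(t,x_t,\X^{J_0}_t)$ and
$(t,Y_t,\X^{J_0}_t)$ lie in $\Gamma_k$ for a.e.\ $t\le T'$. On $\Omega(T')$ we
have $g(\cdot,Y)\in L^2(0,T')$ by (iv), and then
$f_0(\cdot,Y,\X^{J_0})\in L^2(0,T')$ by (i). Apply Lemma~\ref{l:loc} to
$(x,\X^{J_0})$ and $(\bar Y,\X^{J_0})$. It shows that the events $\Omega_1$, for
$k,L\in\N$, cover $\Omega(T')$ up to a null set.

On $\Omega_1$ we have $\bar Y=Y$ on $[0,T']$. Lemma~\ref{l:comp} applies with
$Y^n=\bar Y$, $\tau_n=T'$ and
\[
r^n_t=|F^n-F|(t,\bar Y_t)+|F^n-F|(t,x_t).
\]
This proves the claim.

Now let $t_0=\sup\{t\le T;\ Y=x\text{ on }[0,t]\}$. Suppose that, for some
$\omega\in\Omega_0$, we have $t_0<T$ and $Y$ has finite energy on $[0,t_1]$ for
some $t_1>t_0$. By continuity, $\omega\in\Omega(T')$ for a rational $T'>t_0$. By
the claim, such $\omega$ form a null set. Since $\eta$ and $T$ are arbitrary,
\IFCe\ follows.

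Under \Ass{LB}, if $t_0<T$, then $Y$ does have finite energy slightly beyond
$t_0$, again by continuity. Hence $t_0=T$ a.s., and \IFC\ holds.\qed

\subsection{Proof of Theorem \ref{t:lip}}

Fix $m,T,\eta$ and the data of \Ass{Lip}, and write $x=\X^m$. Set the
coefficients equal to zero where they are undefined. With $h_n=n^{-5}$, let
\[
dY^n_t=\Pi_n\sigma^m(t,Y^n_{\fl})\,d\B^m_t+\Pi_nb^m(t,Y^n_{\fl})\,dt,\qquad
Y_0^n=x_0 .
\]
Since $\B^m$ is also a $\{\mathcal G^m_t\}$-Brownian motion, $Y^n$ is
$\{\mathcal G^m_t\}$-adapted. Put $D^n=Y^n-x$ and
$\Delta^n_t=|Y^n_t-Y^n_{\fl}|$. The Burkholder--Davis--Gundy inequality on each
step gives $E\sup_{t\le T}(\Delta^n_t)^4\le Cn^4h_n\to0$.

Let $\tau_n=\tau\wedge\inf\{t;\ |D^n_t|+\Delta^n_t\ge\rho\}$, and write
$b_t=b^m(t,x_t)$ and $\sigma_t=\sigma^m(t,x_t)$. By It\^o's formula and
\Ass{Lip},
\[
\exp\Big(-7\int_0^{t\wedge\tau_n}K_udu\Big)|D^n_{t\wedge\tau_n}|^2
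\le\mathcal M^n_t+R^n_t ,
\]
where $\mathcal M^n$ is a continuous local martingale starting at zero and
\[
R^n_t=\int_0^{t\wedge\tau_n}\big\{5K_u(\Delta^n_u)^2
+2\rho|b_u|1_{\{|b_u|>n\}}+2|\sigma_u|^21_{\{|\sigma_u|>n\}}\big\}\,du .
\]
We have $R^n_T\to0$ in probability. By Lenglart's inequality,
$\sup_{t\le\tau_n}|D^n_t|\to0$ in probability. Hence $P(\tau_n<\tau)\to0$, and
$Y^n\to x$ uniformly on $[0,\tau]$ in probability. As in Step~1, $\X^m$ is
strong.

If $Y$ is any solution of \eqref{SDE}, the same computation applies to $D=Y-x$,
with $\Delta=0$ and $R=0$. So $Y=x$ until $\tau$ or until $|D|$ reaches $\rho$,
and therefore until $\tau$. Letting $\eta\to0$ gives \IFC.\qed

\section{A sufficient condition for \Ass{L} in the non-symmetric case}\label{s:5}

From now on $\sigma=I$. We consider drifts of the following form.

\smallskip\noindent\Ass{P} For some $R_0>0$ and for $\sss=\sum_j\delta_{z_j}$,
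\[
b(x,\sss)=b_0\Big(x,\sum_{|x-z_j|\le R_0}\delta_{z_j}\Big)
+\sum_{|x-z_j|>R_0}h(x-z_j).
\]
Here $b_0$ and $h$ are Borel, and $|h(x)|\le\Theta(|x|)$ for a bounded
non-increasing function $\Theta$.

\smallskip\noindent To obtain \Ass{LB} we shall use the next condition.

\smallskip\noindent\Ass{P'} Almost surely, no two particles ever collide. For
each $n$, $b_0$ is bounded on the set of $(x,\sss)$ such that $|x|\le n$ and
$\sss$ has at most $n$ points, all at distance at least $1/n$ from $x$.

\smallskip\noindent If $d\ge2$ and the $s_i$ are distinct, the absence of
collisions follows from \Ass{E} and Lemma~\ref{l:gir}.

\begin{theorem}\label{t:pair}
Assume \Ass{E}, \Ass{P}, and one of the following.
\begin{itemize}
\item[\rm(a)] $h=0$ and, a.s., only finitely many particles visit a given
bounded set in a bounded time interval.
\item[\rm(b)] Almost surely, for each $T$, we have
$\sup_{t\le T}|X^j_t-s_j|\le|s_j|/2$ for all but finitely many $j$, and
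$\sum_j\Theta(|s_j|/4)(1+\En_T(\{j\}))^{1/2}<\infty$.
\end{itemize}
Then \IFCe\ holds. Under \Ass{P'}, \IFC\ holds.
\end{theorem}

\begin{proof}
Fix $m,T,\eta$. We can choose $R$ and $N>m$ so that the following event
$\Omega_0$ has probability at least $1-\eta$. We require $|\X^m_t|\le R-1$ on
$[0,T]$. In case (a), we require $|X^j_t|>R+R_0$ on $[0,T]$ for all $j>N$. In
case (b), we take $N$ so large that $|s_j|>4(R+R_0)$ for $j>N$. We then require
that $|X^j_t|\ge|s_j|/2$ on $[0,T]$ for all $j>N$, and that the series in (b)
converge.

Take $\rho=1$, $g=0$ and $J_0=\{m+1,\dots,N\}$. Let $f_0$ be the drift of the
first $m$ particles computed from the first $N$ particles only. In case (a), all
other $f_l$ are zero. In case (b), for $j>N$ we take $J_j=\{j\}$ and
\[
f_j(y,z)=(h(y_i-z))_{i=1}^m\,1\{|y|\le R,\ |z|\ge|s_j|/2\},
\]
and the remaining $f_l$ are zero. Where the indicator equals one,
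$|y_i-z|>|s_j|/4>R_0$. Hence $\|f_j\|_\infty\le\sqrt m\,\Theta(|s_j|/4)$, and
(i), (iii) and (iv) hold. Along the solution, $f_0$ differs from $b^m$ by a
bounded function, so (ii) follows from \Ass{E}.

Under \Ass{P'}, the first $N$ particles keep a positive distance from each other
on $[0,T]$. So $f_0$ is bounded in a tube around $\X^m$, and \Ass{LB} holds. Now
apply Theorem~\ref{t:main}.
\end{proof}

\section{A sufficient condition for \Ass{L} in the symmetric case}\label{s:6}

In this section $\X_0$ is random, and $\mu$ is the law of
$\XX_0=\sum_i\delta_{X^i_0}$. The Campbell measure $\mu^{[1]}$ is defined by
$\int G\,d\mu^{[1]}=E\sum_iG(X^i_0,\XX_0^{i\diamond})$.

\smallskip\noindent\Ass{S} For each $T>0$, the law of the point process
$\sum_i\delta_{X^i}$ on $C([0,T];\R^d)$ is invariant under time reversal.

\smallskip\noindent Under \Ass{S}, $\XX_t=\sum_i\delta_{X^i_t}$ has law $\mu$
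for every $t$. When particles do not collide, their paths can be read from
$\XX$, and \Ass{S} holds for every $\mu$-reversible solution.

\begin{theorem}\label{t:sym}
Assume \Ass{P}, \Ass{S}, and
\begin{equation}\label{mom}
\int_0^\infty\Theta(r)r^{d-1}dr<\infty,\qquad
\sup_{a\in\R^d}\int_{\{|x-a|\le1\}\times\mathfrak S}(1+|b|^2)\,d\mu^{[1]}<\infty .
\end{equation}
Then \IFCe\ holds under $P_{\mathbf s}$ for almost every $\mathbf s$. Under
\Ass{P'}, so does \IFC.
\end{theorem}

\begin{proof}
We check \Ass{E} and condition (b) under $P$. They then hold under almost every
$P_{\mathbf s}$. Write $b^j_t=b(X^j_t,\XX^{j\diamond}_t)$. By \eqref{mom},
\[
E\sum_j\int_0^T1_{\{|X^j_t|\le R\}}|b^j_t|^2dt<\infty\qquad\text{for all }R .
\]
Each path is bounded on $[0,T]$, so \Ass{E} holds.

Next we use the Lyons--Zheng decomposition, as in \cite[Section 9]{KOT}. The
process $B^j_t=X^j_t-X^j_0-\int_0^tb^j_udu$ is a functional of the paths. The
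same functional of the reversed paths is
$\hat B^j_t=X^j_{T-t}-X^j_T-\int_{T-t}^Tb^j_udu$, and
\[
2(X^j_t-X^j_0)=B^j_t+\hat B^j_{T-t}-\hat B^j_T .
\]
Let $\delta_j=\sup_{t\le T}|X^j_t-X^j_0|$. Then $\sup|B^j|$ or $\sup|\hat B^j|$
is at least $2\delta_j/3$. If $\delta_j>|X^j_0|/2$, then
$|X^j_T|\le3\delta_j$, and hence
\[
\sup_{t\le T}|B^j_t|\ge|X^j_0|/5\qquad\text{or}\qquad
\sup_{t\le T}|\hat B^j_t|\ge|X^j_T|/5 .
\]
By \Ass{S}, the numbers of indices $j$ satisfying these two inequalities have
the same law. Since $B^j$ is independent of $\X_0$, their common mean is
$\int P(\sup_{t\le T}|B^1_t|\ge|x|/5)\,d\mu^{[1]}$, which is finite by
\eqref{mom}. Thus $\delta_j\le|X^j_0|/2$ for all but finitely many $j$.

For these $j$ we have $|X^j_0|/4\ge|X^j_t|/8$ on $[0,T]$. Therefore
\[
\Theta(|X^j_0|/4)\,(T+\En_T(\{j\}))
\le\int_0^T\Theta(|X^j_t|/8)(1+|b^j_t|^2)\,dt .
\]
The sum over all $j$ of the right-hand side has mean
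$T\int\Theta(|x|/8)(1+|b|^2)d\mu^{[1]}$, which is finite by \eqref{mom}. This
proves (b), and Theorem~\ref{t:pair} applies.
\end{proof}

\section{Examples}\label{s:7}

\begin{example}[Potentials without second derivatives]
Let $d\ge2$, and let $\Psi$ be locally Lipschitz outside the origin. Assume that
$|\nabla\Psi(x)|\le\Theta(|x|)$ for $|x|>R_0$, with $\Theta$ as in \eqref{mom}.
Fix a Borel version of $\nabla\Psi$ that is locally bounded outside the origin
and obeys this bound. Consider a $\mu$-reversible weak solution of
\[
dX^i_t=dB^i_t-\frac\beta2\sum_{j\ne i}\nabla\Psi(X^i_t-X^j_t)\,dt ,
\]
where $\mu$ has no multiple points and satisfies \eqref{mom}. The proof of
\Ass{E} in Theorem~\ref{t:sym} uses only stationarity, so the particles do not
collide and \Ass{S} holds. Hence the solution satisfies \IFC. The treatment of
Ruelle's class in \cite[Section 7]{KOT} requires $\Psi$ to be smooth outside the
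origin, with a decay bound on $\nabla^2\Psi$.

Suppose also that $\mu$ is tail trivial. Then \cite[Theorem 3.1]{OT}, restated
as \cite[Proposition 2.1]{KOT}, applies. It asserts that a weak solution
satisfying \IFC\ and the conditions (AC), (SIN) and (NBJ) of those papers yields
a family of strong solutions of the ISDE, unique under these constraints and the
measurability condition (MF). Here (AC) follows from stationarity, (SIN) from
the absence of collisions, and (NBJ) from (b).
\end{example}

\begin{example}[The energy of the competing solution]
In Corollary~\ref{c:finite}, uniqueness can fail if only one of the two
solutions has finite energy. Take $n=1$, $x=0$ and
$b(t,y)=\frac23t^{-2/3}1\{y>t^{1/3}\}$. Both $B_t$ and $B_t+2t^{1/3}$ solve the
equation until the a.s.\ positive time $\inf\{t>0;\ |B_t|\ge t^{1/3}\}$. After
that time the drift is bounded, and both can be continued by \cite{Zv}. The
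first solution has finite energy and the second does not.
\end{example}

The last result shows that \Ass{L} cannot be dropped from Theorem~\ref{t:main},
and that $\varphi$ in (iv) cannot be replaced by any H\"older modulus. The idea
is that the distant particles can record the position of the first one, and so
cancel the regularizing effect of its noise.

\begin{theorem}\label{t:counter}
Let $d\ge1$ and $0<\alpha<1$. There is a bounded Borel drift $b$ on
$\R^d\times\mathfrak S$, $\alpha$-H\"older in $x$ uniformly in $\sss$, for which
\eqref{ISDE} has a strong solution that satisfies neither \IFC\ nor \IFCe. Only
finitely many of its particles visit a bounded set in finite time, and they do
not collide if $d\ge2$.
\end{theorem}

\begin{proof}
Let $\mathbf e$ be a unit vector, $s_1=0$, and $s_j=4^j\mathbf e$ for $j\ge2$.
For $j\ge2$ let $\chi_j:\R^d\to[0,1]$ be $1$-Lipschitz, equal to one if
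$|x-s_j|\le4^{j-1}$, and equal to zero if $|x-s_j|\ge2\cdot4^{j-1}$. The
supports are disjoint. Split $\{2,3,\dots\}$ into infinite sets $I_k$,
$k\in\N$, and let $I_{k,n}$ consist of the first $n$ elements of $I_k$. With
$[z]=\max(-1,\min(1,z))$, put
\begin{gather*}
u(\sss)=\Big[\inf_{x\in\sss}\mathbf e\cdot x\Big],\qquad
a_k(\sss)=\Big[k\limsup_{n\to\infty}\frac1n\sum_{j\in I_{k,n}}
\int\chi_j(x)\,\mathbf e\cdot(x-s_j)\,\sss(dx)\Big],\\
a(\sss)=\limsup_{k\to\infty}a_k(\sss).
\end{gather*}
The functions $a_k$ and $a$ do not change when a point is added to $\sss$.
Define
\[
b(x,\sss)=\Big\{\sum_k\sum_{j\in I_k}\chi_j(x)\big(u(\delta_x+\sss)-a_k(\sss)\big)
+|u(\delta_x+\sss)-a(\sss)|^\alpha\Big\}\mathbf e .
\]
This drift is bounded and uniformly $\alpha$-H\"older in $x$.

To construct a solution, consider the system
\begin{gather*}
X^i_t=s_i+B^i_t+V^i_t\mathbf e,\qquad
V^i_t=\int_0^t\sum_k\sum_{j\in I_k}\chi_j(X^i_r)(U_r-U^k_r)\,dr,\\
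U_t=\Big[\inf_i\mathbf e\cdot X^i_t\Big],\qquad
U^k_t=\int_0^tke^{-k(t-r)}U_r\,dr .
\end{gather*}
The integrands defining $V^i$ are bounded by $2$. They are Lipschitz in $V$ for
the norm $\sup_i\sup_{v\le r}|V^i_v|$, uniformly in $i$. So Picard iteration
gives a solution adapted to $\B$.

Fix $T$. By the Borel--Cantelli lemma, a.s.\ for all large $j$ we have
$\chi_j(X^j_t)=1$ on $[0,T]$, and no other particle enters the support of
$\chi_j$. In particular, $U$ is continuous. For large $j\in I_k$ we get
$V^j_t=\int_0^t(U_r-U^k_r)dr=U^k_t/k$. By the law of large numbers and Fubini's
theorem, $a_k(\XX_t)=U^k_t$ for all $k$ and a.e.\ $t$. Since $U^k_t\to U_t$ for
$t>0$, we obtain $a(\XX_t)=U_t=u(\XX_t)$ for a.e.\ $t$. The last term of $b$
therefore vanishes along $\X$, and $\X$ solves \eqref{ISDE}. For $d\ge2$,
Lemma~\ref{l:gir} excludes collisions.

Take $m=1$ and write
$b^1(t,X^1_t+z\mathbf e)-b^1(t,X^1_t)=c(t,z)\mathbf e$. The field $c$ is
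progressive, bounded and uniformly H\"older in $z\in\R$. For small $t$ and
$|z|$, the point $X^1_t+z\mathbf e$ lies outside the supports of the $\chi_j$
and has the least $\mathbf e$-coordinate of all the particles. Hence
$c(t,z)=|z|^\alpha$ for a.e.\ small $t$ and all small $|z|$.

Let $D$ be the maximal solution of $\dot D=c(t,D)$ with $D_0=0$. It is the
decreasing limit of the solutions for the Lipschitz majorants
$\sup_{z'}\{c(t,z')-n|z-z'|\}$, so it is adapted. For small $t$ it is at least
$((1-\alpha)t)^{1/(1-\alpha)}$. Thus $X^1+D\mathbf e$ is a solution of
\eqref{SDE} with bounded drift, and it differs from $X^1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} S. Albeverio and Z.-M. Ma, Additive functionals, nowhere Radon and
Kato class smooth measures associated with Dirichlet forms, Osaka J. Math. 29
(1992).
\bibitem{BLM} O. Butkovsky, K. L\^e and T. Matsuda, Strong well-posedness and
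path-by-path uniqueness for fractional SDEs with integrable drifts,
arXiv:2611.16344.
\bibitem{BLMy} O. Butkovsky, K. L\^e and L. Mytnik, Stochastic equations with
singular drift driven by fractional Brownian motion, arXiv:2302.11937.
\bibitem{Da} A. M. Davie, Uniqueness of solutions of stochastic differential
equations, Int. Math. Res. Not. (2007).
\bibitem{Fe} X. Fernique, Int\'egrabilit\'e des vecteurs gaussiens, C. R. Acad.
Sci. Paris 270 (1970).
\bibitem{FPS} H. F\"ollmer, P. Protter and A. N. Shiryayev, Quadratic
covariation and an extension of It\^o's formula, Bernoulli 1 (1995).
\bibitem{GK} I. Gy\"ongy and N. V. Krylov, Existence of strong solutions for
It\^o's stochastic equations via approximations, Probab. Theory Related Fields
105 (1996).
\bibitem{KOT} Y. Kawamoto, H. Osada and H. Tanemura, Infinite-dimensional
stochastic differential equations and tail $\sigma$-fields II: the IFC
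condition, J. Math. Soc. Japan 74 (2022); arXiv:2007.03214.
\bibitem{KM} D. Kinzebulatov and K. R. Madou, Strong solutions of SDEs with
singular (form-bounded) drift via R\"ockner--Zhao approach, arXiv:2306.04825.
\bibitem{KR} N. V. Krylov and M. R\"ockner, Strong solutions of stochastic
equations with singular time dependent drift, Probab. Theory Related Fields 131
(2005).
\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, Electron. J.
Probab. 25 (2020).
\bibitem{LZ} D. Luo and G. Zhao, Strong solvability and its failure for critical
SDEs, arXiv:2610.41128.
\bibitem{LyZ} T. J. Lyons and W. Zheng, A crossing estimate for the canonical
process on a Dirichlet space and a tightness result, Ast\'erisque 157--158
(1988).
\bibitem{OO} H. Osada and S. Osada, Infinite-dimensional stochastic differential
equations for Coulomb random point fields, arXiv:2508.21658.
\bibitem{OT} H. Osada and H. Tanemura, Infinite-dimensional stochastic
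differential equations and tail $\sigma$-fields, Probab. Theory Related Fields
177 (2020).
\bibitem{PT} A. Pilipenko and M. Tantsiura, On the strong existence and
uniqueness to a solution of a countable system of SDEs with measurable drift,
Theory Stoch. Process. 19(35) (2014), no.~2, 52--63.
\bibitem{RZ} M. R\"ockner and G. Zhao, SDEs with critical time dependent drifts:
strong solutions, Probab. Theory Related Fields (2025).
\bibitem{Sh} A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem,
Proc. Edinb. Math. Soc. 59 (2016).
\bibitem{Ta} S. J. Taylor, Exact asymptotic estimates of Brownian path
variation, Duke Math. J. 39 (1972), 219--241.
\bibitem{Ve} A. Yu. Veretennikov, On strong solutions and explicit formulas for
solutions of stochastic integral equations, Mat. Sb. 111 (1980).
\bibitem{YZ} S. Yang and T. Zhang, Strong existence and uniqueness of solutions
of SDEs with time dependent Kato class coefficients, arXiv:2010.11467.
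\bibitem{Zv} A. K. Zvonkin, A transformation of the phase space of a diffusion
process that will remove the drift, Mat. Sb. 93 (1974).
\end{thebibliography}
\end{document}
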